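\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\cI{{\mathcal I}}
\def\SSS{{\mathcal S}}
\def\WW{{\mathcal W}}
\def\LA{\langle}
\def\RA{\rangle}
\def\wdeg{\operatorname{deg_w}}
\def\wt{\operatorname{wt}}
\def\dv{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Vanishing of $\sigma$ on strata of the Jacobian of the
$C_{rs}$ curve $y^r=f(x)$: a proof by tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matsutani and Previato found, for each stratum $\Theta^k$ of the Jacobian
of a cyclic $C_{rs}$ curve, partial derivatives of the $\sigma$-function of
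least order that do not vanish on the stratum. The indices are read off the
diagonal hooks of a truncated Young diagram. Their proof, and the later ones
by Nakayashiki and Yori and by Nakayashiki, go through Schur functions.
We give a short proof from Riemann's singularity theorem and linear algebra.
The lowest Taylor term of $\sigma$ at a point of the stratum is a determinant
of linear forms. When its rows and columns are ordered by pole order at
infinity, each of the prescribed differentiations deletes the last row and
column. The one entry left at the end is the function that solves the Jacobi
inversion problem on the stratum. The proof also locates the zeros of the
derivatives in question.
\end{abstract}

\noindent
Key words: sigma function, tangent cone, strata of the Jacobian,
$C_{rs}$ curve

\bigskip
\centerline{\textbf{Guide to Symbols}}
\begin{center}
\begin{tabular}{ll}
$\phi_j$, $N(j)$ & monomials in $x,y$ and their pole orders at $\infty$,
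 Section \ref{sec:curve}\\
$\Lambda^{[k]}$, $n_k$, $N_k$ & truncated Young diagram, its rank and size,
 Section \ref{sec:curve}\\
$\wt$, $\natural_k$, $\natural_k^{(i)}$ & weight and sequences of indices,
 Definition \ref{def:natural}\\
$\mu_k$, $\mu_{k,j}$ & function vanishing on a divisor, and its coefficients,
 Definition \ref{def:mu}\\
$w$, $\Theta^k$, $U_k$ & Abel map, closed and open strata,
 Section \ref{sec:sigma}\\
$\LA\chi,v\RA$, $\Delta$ & linear forms and their determinant,
 (\ref{eq:pairing}) and (\ref{eq:Delta})
\end{tabular}
\end{center}

\section{Introduction}

Riemann's singularity theorem gives the order to which the theta function of
a curve vanishes at a point. It does not say which partial derivatives of
that order are non-zero. One needs to know this in order to write addition
and inversion formulae on the Abel images of the symmetric products of the
curve, where the theta function itself is zero. For hyperelliptic curves
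\^Onishi \cite{O} answered the question in terms of Klein's
$\sigma$-function. In the notation of Sections \ref{sec:curve} and
\ref{sec:sigma}, his result is as follows.

\begin{theorem}\label{thm:Onishi}
Let $X$ be the curve $y^2=f(x)$, $\deg f=2g+1$. Let $D$ be an effective
divisor of degree $k$, $0<k<g$, which avoids $\infty$ and has $h^0(D)=1$.
Put $\natural_k=\{k+1,k+3,\ldots\}\cap\{1,\ldots,g\}$. Then all derivatives of
$\sigma$ of order less than $\#\natural_k$ vanish at $w(D)$, and
$\sigma_{\natural_k}(w(D))\neq0$.
\end{theorem}

Matsutani and Previato defined $\natural_k$ for every curve $y^r=f(x)$ of
type $C_{rs}$ by means of a Young diagram, and proved the corresponding
vanishing theorem \cite[Theorem 5.15]{MP2}, which is Theorem \ref{thm:main}
below. They combine Riemann's theorem with Nakayashiki's expansion of
$\sigma$ at the origin \cite{N1}, the inversion formulae of \cite{MP1}, and a
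long analysis of Jacobi--Trudi determinants. Nakayashiki and Yori \cite{NY}
took another route. They compute derivatives of Schur functions, carry the
result to Sato's $\tau$-function through its Schur expansion, and then express
$\sigma$ by $\tau$. Nakayashiki \cite{N2} extended that method to every point
of the theta divisor of every curve. These papers also treat derivatives of
order higher than $\#\natural_k$, which do not enter the theorem and are not
considered here.

In this article we prove the theorem by working at the given point of the
stratum. No Schur function or $\tau$-function appears. The only facts about
$\sigma$ that we quote are its parity and Riemann's theorem. We write down a
determinant $\Delta$ of linear forms whose last variable occurs in the corner
entry alone, and likewise for each upper-left minor. This property is used
twice. It shows that $\Delta$ has no repeated factor, which identifies
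$\Delta$ with the lowest Taylor term of $\sigma$. It also evaluates the
derivatives indexed by $\natural_k$ and $\natural_k^{(i)}$ all at once. Hence
the inversion formula \cite[Theorem 5.24]{MP2} comes out together with the
vanishing theorem.

That the tangent cone of the theta divisor is such a determinant is Kempf's
theorem \cite{K}, \cite[Ch.~VI]{ACGH}. We do not assume it: the case we need
is proved in Section \ref{sec:cone}, using the classical device, familiar from
\cite{AM} and \cite[VI.1]{ACGH}, of moving the divisors of a linear system.
Singling out a diagonal term of a determinant is also a known idea, applied
to Schur polynomials in \cite[Lemma 5.11]{MP2} and \cite[Section 3.4]{N2}.
A formula for $\natural_k$ in terms of gaps and non-gaps is in \cite{NY}.
What we add is the observation that $\natural_k$ is the diagonal of Kempf's
matrix, and the proof that results. In a similar spirit, Birkenhake and
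Vanhaecke \cite{BV} replaced $\tau$-functions by linear systems in a different
problem, the order of vanishing in the direction of the curve.

Sections \ref{sec:curve} and \ref{sec:sigma} set up the curve, its Young
diagram and the $\sigma$-function. Section \ref{sec:cone} computes the tangent
cone, and Section \ref{sec:vanishing} contains the main theorem.

\section{The $C_{rs}$ curve and its Young diagram}\label{sec:curve}

Let $2\le r<s$ be coprime, and let $f$ be a monic polynomial of degree $s$
with simple roots. The curve $y^r=f(x)$ is completed by one point $\infty$ to a
compact Riemann surface $X$ of genus $g=(r-1)(s-1)/2$. For a divisor $A$, let
$H^0(A)$ be the space of meromorphic functions $\chi$ with $\dv\chi+A\ge0$,
together with $0$, and let $h^0(A)$ be its dimension. We write $\wdeg\chi$ for
the order of the pole of $\chi$ at $\infty$; it is negative at a zero.

The monomials $x^ay^b$ with $a\ge0$, $0\le b<r$ have distinct pole orders
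$ar+bs$ and form a basis of the functions regular outside $\infty$. List them
as $\phi_0=1,\phi_1=x,\ldots$, so that $N(j):=\wdeg\phi_j$ increases with $j$.
The form $\nu=dx/(ry^{r-1})$ has divisor $K:=(2g-2)\infty$. Thus
$\phi_0,\ldots,\phi_{g-1}$ is a basis of $H^0(K)$, and
$\nu_i:=\phi_{i-1}\nu$, $1\le i\le g$, is a basis of the holomorphic
one-forms.

For $k\ge0$ put $n_k:=h^0((g-k-1)\infty)$. By Riemann--Roch,
$h^0((g+k-1)\infty)=k+n_k$. Hence, for all $k,p\ge0$,
\begin{equation}\label{eq:RR}
p<n_k\iff N(p)\le g-k-1\iff N(k+p)\le g+k-1 .
\end{equation}
The Young diagram $\Lambda$ of $X$ has rows $\Lambda_i:=g-N(i-1)+i-1$, which
are zero for $i>g$. Deleting the first $k$ rows leaves
$\Lambda^{[k]}:=(\Lambda_{k+1},\ldots,\Lambda_g)$, and $N_k$ denotes its number
of boxes. The hook of a box consists of the box itself and the boxes directly
below it or directly to its right.

\begin{definition}[{\cite[Definitions 5.13, 5.14]{MP2}}]\label{def:natural}
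The weight of an index $i\in\{1,\ldots,g\}$ is
\[
\wt(i):=\Lambda_i+g-i=2g-1-N(i-1).
\]
The weight of a sequence of indices is the sum of the weights of its terms
(it is written $\deg_{\mathrm{w}^{-1}}$ in \cite{MP2}). For $0<k<g$, let
$\natural_k$ consist of the indices whose weights are the lengths of the hooks
of the diagonal boxes of $\Lambda^{[k]}$. Let $\natural_k^{(i)}$ be obtained
from $\natural_k$ by replacing $k+1$ with $i$.
\end{definition}

The next lemma shows that this makes sense, and is all that we use about
$\Lambda$.

\begin{lemma}\label{lem:hooks}
For $0<k<g$ we have $\natural_k=\{\ell_0<\cdots<\ell_{n_k-1}\}$, where
\[
N(\ell_p-1)=N(p)+N(k+p).
\]
In particular $\ell_0=k+1$. Moreover $\wt(\natural_k)=N_k$.
\end{lemma}

\begin{proof}
The $(p+1)$-th diagonal position of $\Lambda^{[k]}$ is the position
$(k+p+1,p+1)$ of $\Lambda$, and
\[
\Lambda_{k+p+1}-(p+1)=g+k-1-N(k+p).
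\]
By (\ref{eq:RR}) this position holds a box exactly when $p<n_k$. The displayed
number then counts the boxes to its right. By (\ref{eq:RR}) again, for any
$k'\ge0$ the position $(k'+p+1,p+1)$ holds a box exactly when
$k'\le g-1-N(p)$. So there are $g-k-1-N(p)$ boxes below it, and its hook has
length $2g-1-N(p)-N(k+p)$.

The number $N(p)+N(k+p)$ is at most $2g-2$ and is the pole order of
$\phi_p\phi_{k+p}$. It therefore equals $N(\ell_p-1)$ for a unique
$\ell_p\in\{1,\ldots,g\}$, and the hook length is $\wt(\ell_p)$. Finally, the
diagonal hooks partition $\Lambda^{[k]}$.
\end{proof}

For $(r,s)=(5,7)$ we have $g=12$, and $N(0),\ldots,N(11)$ are
$0$, $5$, $7$, $10$, $12$, $14$, $15$, $17$, $19$, $20$, $21$, $22$.
Table 2.1 lists the cases with $n_k>1$.
\begin{center}
Table 2.1\\[3pt]
\begin{tabular}{c|l|l|l|c}
\hline
$k$ & $N(p)+N(k+p)$ & hook lengths & $\natural_k$ & $N_k$\\
\hline
1 & $5,12,17,22$ & $18,11,6,1$ & $\{2,5,8,12\}$ & 36\\
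2 & $7,15,19$ & $16,8,4$ & $\{3,7,9\}$ & 28\\
3 & $10,17,21$ & $13,6,2$ & $\{4,8,11\}$ & 21\\
4 & $12,19,22$ & $11,4,1$ & $\{5,9,12\}$ & 16\\
5 & $14,20$ & $9,3$ & $\{6,10\}$ & 12\\
6 & $15,22$ & $8,1$ & $\{7,12\}$ & 9\\
\hline
\end{tabular}
\end{center}

\begin{definition}\label{def:mu}
An effective divisor $D$ of degree $k$ on $X\setminus\infty$ is
\emph{regular} if no non-zero linear combination of
$\phi_0,\ldots,\phi_{k-1}$ vanishes on $D$, multiplicities counted. In that
case exactly one function of the form
\[
\mu_k=\sum_{j=0}^k(-1)^{k-j}\mu_{k,j}(D)\,\phi_j,\qquad \mu_{k,k}(D)=1,
\]
vanishes on $D$.
\end{definition}

Suppose $D=P_1+\cdots+P_k$ has distinct points. Let $\psi^{(j)}$ be the minor
of the Frobenius--Stickelberger matrix
$(\phi_m(P_a))_{1\le a\le k,\,0\le m\le k}$ that omits the column of $\phi_j$.
Then $D$ is regular exactly when $\psi^{(k)}\ne0$, and
$\mu_{k,j}=\psi^{(j)}/\psi^{(k)}$ by Cramer's rule. So $\mu_k$ is the function
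of that name in \cite{MP1,MP2}. Since the $\phi_m$ are linearly independent,
no $\psi^{(j)}$ vanishes identically. Thus \emph{a general $D$ is regular and
has all $\mu_{k,j}(D)\neq0$}.

\section{The $\sigma$-function}\label{sec:sigma}

Let $\SSS^k(X)$ be the $k$-th symmetric product of $X$. The Abel map
\[
w(P_1+\cdots+P_k):=\sum_{a=1}^k\int_\infty^{P_a}{}^t(\nu_1,\ldots,\nu_g)\in\CC^g
\]
is defined up to the period lattice $\Pi$. A statement about $w(D)$ is meant
for each of its values. Let $\kappa:\CC^g\to\CC^g/\Pi$ be the projection. Let
$\WW^k$ be the image of $\SSS^k(X)$ in $\CC^g/\Pi$, and $\WW^k_1$ the image of
the divisors with $h^0\ge2$. Put
\begin{gather*}
\Theta^k:=\WW^k\cup(-\WW^k),\qquad \Theta^k_1:=\WW^k_1\cup(-\WW^k_1),\\
U_k:=\kappa^{-1}\bigl(\Theta^k\setminus(\Theta^k_1\cup\Theta^{k-1})\bigr).
\end{gather*}
For $k\le g$ the variety $\WW^k$ has dimension $k$, while $\Theta^k_1$ and
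$\Theta^{k-1}$ have smaller dimension. So $w(D)\in U_k$ for a general
$D\in\SSS^k(X)$.

Let $2\omega'$ and $2\omega''$ be the period matrices of the $\nu_i$ in a
symplectic homology basis, and let $\delta$ be the characteristic of the
vector of Riemann constants at $\infty$. The $\sigma$-function is
\[
\sigma(u)=C\,e^{Q(u)}\,\theta[\delta]\bigl(\tfrac12\omega'^{-1}u;\
\omega'^{-1}\omega''\bigr),
\]
where the constant $C\neq0$ and the quadratic form $Q$ (see
\cite[Section 3]{MP2}) will play no role. Since $(2g-2)\infty$ is canonical,
$\delta$ is half-integral, and so $\sigma$ is even or odd. For a sequence $I$
of indices, repetitions allowed and order ignored, put
$\sigma_I:=\bigl(\prod_{i\in I}\partial/\partial u_i\bigr)\sigma$.

We use Riemann's theorem in the following form \cite[I.5, VI.1]{ACGH}.

\begin{theorem}[Riemann]\label{thm:Riemann}
The zero set of $\sigma$ is $\kappa^{-1}(\WW^{g-1})$. For
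$E\in\SSS^{g-1}(X)$, the order of vanishing of $\sigma$ at $w(E)$ is $h^0(E)$.
\end{theorem}

\section{Algebraic expression of the tangent cone}\label{sec:cone}

We identify $H^0(K)$ with the space of linear forms on $\CC^g$ by
\begin{equation}\label{eq:pairing}
\LA\chi,v\RA:=\sum_{i=1}^gc_iv_i\qquad\text{for }\ \chi=\sum_{i=1}^gc_i\phi_{i-1}.
\end{equation}
The following description of the differential of the Abel map is standard
\cite[IV.1]{ACGH}.

\begin{lemma}\label{lem:abel}
The image of the differential of $w$ at $E\in\SSS^{g-1}(X)$ is the set of $v$
such that $\LA\chi,v\RA=0$ for all $\chi\in H^0(K-E)$.
\end{lemma}

\begin{proof}
Let $t$ be a local parameter at a point of multiplicity $m$ in $E$, and let
$t_1,\ldots,t_m$ be its values at the $m$ nearby points of a nearby divisor.
Put $T_j=(t_1^j+\cdots+t_m^j)/j$. The functions $T_1,\ldots,T_m$, taken for all
points of $E$, are local coordinates on $\SSS^{g-1}(X)$. For $j>m$ we have
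$dT_j=0$ at $E$, since $T_j$ is a polynomial in $T_1,\ldots,T_m$ without
linear term. If $\chi\in H^0(K)$ and $\chi\nu=\sum_{j\ge1}b_jt^{j-1}dt$, these
$m$ points contribute a constant plus $\sum_jb_jT_j$ to $\LA\chi,w\RA$. So
$\LA\chi,w\RA$ has zero differential at $E$ exactly when $\chi\nu$ vanishes on
$E$. That is, the annihilator of the image is $H^0(K-E)$.
\end{proof}

Fix $E\in\SSS^{g-1}(X)$ and put $n:=h^0(E)$. By Riemann--Roch,
$h^0(K-E)=n$ as well. Choose bases
\[
\xi_0,\ldots,\xi_{n-1}\ \text{ of } H^0(E),\qquad
\zeta_0,\ldots,\zeta_{n-1}\ \text{ of } H^0(K-E),
\]
each with strictly increasing pole orders at $\infty$. The products
$\xi_p\zeta_q$ lie in $H^0(K)$, and we define
\begin{equation}\label{eq:Delta}
\Delta(v):=\det\bigl(\LA\xi_p\zeta_q,v\RA\bigr)_{0\le p,q<n}.
\end{equation}
The last variable that occurs in the $(p,q)$ entry is $v_{m(p,q)}$, where
\begin{equation}\label{eq:last}
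N\bigl(m(p,q)-1\bigr)=\wdeg\xi_p+\wdeg\zeta_q .
\end{equation}
Thus $m(p,q)$ increases strictly with $p$ and with $q$. Put $m_p:=m(p,p)$.

\begin{lemma}\label{lem:corner}
The polynomial $\Delta$ is non-zero and has no repeated factor. For some
constant $c'\neq0$,
\begin{equation}\label{eq:peel}
\frac{\partial}{\partial v_{m_1}}\cdots\frac{\partial}{\partial v_{m_{n-1}}}
\,\Delta=c'\,\LA\xi_0\zeta_0,v\RA .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_p$ be the minor on the rows and columns $0,\ldots,p$, and let
$\Delta_{-1}=1$. No variable beyond $v_{m_p}$ occurs in $\Delta_p$, and
$v_{m_p}$ occurs only in the $(p,p)$ entry. Hence
\[
\Delta_p=c_p\,v_{m_p}\Delta_{p-1}
+(\text{a polynomial in }v_1,\ldots,v_{m_p-1}),\qquad c_p\neq0 .
\]
So $\partial\Delta_p/\partial v_{m_p}=c_p\Delta_{p-1}$, which gives
(\ref{eq:peel}). The same recursion shows that the leading monomial of
$\Delta$, in the lexicographic order with $v_g>\cdots>v_1$, is
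$v_{m_0}\cdots v_{m_{n-1}}$. This is a product of distinct variables. Since
leading monomials multiply, $\Delta$ is not divisible by the square of a
non-constant polynomial.
\end{proof}

\begin{proposition}[Kempf's formula]\label{prop:cone}
Let $e=w(E)$. For some constant $c\neq0$,
\[
\sigma(e+v)=c\,\Delta(v)+O(|v|^{n+1}).
\]
\end{proposition}

\begin{proof}
Let $F(v)$ be the lowest non-zero homogeneous part of $\sigma(e+v)$. It has
degree $n$ by Theorem \ref{thm:Riemann}.

Suppose $\Delta(v)=0$. A linear relation among the rows of (\ref{eq:Delta})
gives a non-zero $\xi\in H^0(E)$ such that $\LA\xi\zeta,v\RA=0$ for all
$\zeta\in H^0(K-E)$. The divisor $E':=E+\dv\xi$ is effective, and
$\xi\cdot H^0(K-E)=H^0(K-E')$. By Abel's theorem $e$ is a value of $w(E')$.
So Lemma \ref{lem:abel} provides an arc $E_t$ in $\SSS^{g-1}(X)$, starting at
$E'$, with $w(E_t)=e+tv+O(t^2)$. Then
\[
0=\sigma(w(E_t))=t^nF(v)+O(t^{n+1}),
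\]
and $F(v)=0$.

Thus $F$ vanishes wherever $\Delta$ does. As $\Delta$ has no repeated factor,
it divides $F$ by the Nullstellensatz. Both have degree $n$, so $F=c\Delta$.
\end{proof}

\section{Vanishing of $\sigma$ on $\Theta^k$}\label{sec:vanishing}

We come to the main theorem, \cite[Theorem 5.15]{MP2}.

\begin{theorem}\label{thm:main}
For $1\le k\le g$, let $\cI_k$ be the family of all sequences $I$ of length
$n_k$ such that $\sigma_I$ is not the zero function on $U_k$.
\begin{enumerate}
\item Every $I\in\cI_k$ satisfies $\wt(I)\ge N_k$, and $\sigma_J=0$ on $U_k$
for every proper subsequence $J$ of $I$.
\item We have $\cI_g=\{\emptyset\}$, and for $k<g$,
\[
\{\natural_k,\natural_k^{(k)},\ldots,\natural_k^{(1)}\}\subset\cI_k .
\]
\end{enumerate}
\end{theorem}

In \cite{MP2} the theorem asserts that some family of sequences of cardinality
$n_k$ has these properties. Our $\cI_k$ is the largest such family. We deduce
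the theorem from a statement about individual points.

\begin{proposition}\label{prop:point}
Let $0<k<g$, let $D$ be an effective divisor of degree $k$ on
$X\setminus\infty$, and let $u=\pm w(D)$.
\begin{enumerate}
\item $\sigma_J(u)=0$ if $\#J<n_k$, and also if $\#J=n_k$ and $\wt(J)<N_k$.
\item $\sigma_{\natural_k}(u)\neq0$ if and only if $D$ is regular.
\item If $D$ is regular, then
$\displaystyle\sum_{i=1}^g\sigma_{\natural_k^{(i)}}(u)\,\phi_{i-1}
=\sigma_{\natural_k}(u)\,\mu_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $u$ by $-u$ multiplies all derivatives of a given order by the same
sign, so we may assume $u=w(D)$. Put $n:=n_k$ and $E:=D+(g-k-1)\infty$, so
that $u=w(E)$. By (\ref{eq:RR}), the space
\[
H^0(K-E)=H^0\bigl((g+k-1)\infty-D\bigr)
\]
consists of the linear combinations of $\phi_0,\ldots,\phi_{k+n-1}$ that vanish
on $D$. These are $k$ linear conditions, and they are independent when $D$ is
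regular. So $h^0(E)=h^0(K-E)\ge n$, with equality when $D$ is regular.

If $h^0(E)>n$, then $D$ is not regular, and by Theorem \ref{thm:Riemann} all
derivatives of order at most $n$ vanish at $u$. All three assertions then
hold. Assume from now on that $h^0(E)=n$.

Then $H^0(E)=H^0((g-k-1)\infty)$, and in (\ref{eq:Delta}) we take
$\xi_p=\phi_p$. The pole orders of $\zeta_0,\ldots,\zeta_{n-1}$ increase and
lie among $N(0),\ldots,N(k+n-1)$, whence
\begin{equation}\label{eq:orders}
\wdeg\zeta_q\le N(k+q),\qquad 0\le q<n .
\end{equation}
If $D$ is not regular, the inequality is strict for $q=0$. If $D$ is regular,
no pole order is less than $N(k)$. In that case equality holds for every $q$,
and we take $\zeta_0=\mu_k$.

By Proposition \ref{prop:cone}, the derivatives of $\sigma$ at $u$ of order
less than $n$ vanish, and those of order $n$ are the derivatives of $c\Delta$.
By (\ref{eq:last}), each variable $v_i$ in the $(p,q)$ entry has
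$\wt(i)\ge2g-1-N(p)-\wdeg\zeta_q$. A monomial $\prod_{i\in J}v_i$ of $\Delta$
takes one variable from each row and each column. So (\ref{eq:orders}) and
Lemma \ref{lem:hooks} give
\[
\wt(J)\ \ge\ \sum_{p=0}^{n-1}\bigl(2g-1-N(p)-\wdeg\zeta_p\bigr)
\ \ge\ \wt(\natural_k)=N_k ,
\]
and the second inequality is strict if $D$ is not regular. This proves 1 and
the ``only if'' part of 2.

Now let $D$ be regular. Comparing (\ref{eq:last}) with Lemma \ref{lem:hooks},
we find $m_p=\ell_p$ for all $p$. So (\ref{eq:peel}) reads
\[
\frac{\partial}{\partial v_{\ell_1}}\cdots
\frac{\partial}{\partial v_{\ell_{n-1}}}\,\Delta=c'\,\LA\mu_k,v\RA .
\]
Differentiate once more, with respect to $v_i$. We see that
$\sigma_{\natural_k^{(i)}}(u)$ is $cc'$ times the coefficient of $\phi_{i-1}$
in $\mu_k$. For $i=k+1$ this says $\sigma_{\natural_k}(u)=cc'\neq0$. This
completes 2 and proves 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
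For $k=g$ we have $n_g=N_g=0$, and $\sigma$ has no zero on $U_g$ by Theorem
\ref{thm:Riemann}. Let $k<g$. Every point of $U_k$ is $\pm w(D)$ for an
effective $D$ of degree $k$. This $D$ avoids $\infty$, since otherwise the
point would lie over $\Theta^{k-1}$. So 1 follows from part 1 of Proposition
\ref{prop:point}. A general $D$ has $w(D)\in U_k$, is regular, and has all
$\mu_{k,j}(D)\neq0$. By parts 2 and 3 of the proposition,
$\sigma_{\natural_k}$ and $\sigma_{\natural_k^{(1)}},\ldots,
\sigma_{\natural_k^{(k)}}$ are all non-zero at $\pm w(D)$. This proves 2.
\end{proof}

Comparing coefficients in part 3 of Proposition \ref{prop:point}, we also
obtain the inversion formula of \cite[Theorem 5.24]{MP2}, at every regular
divisor.

\begin{theorem}\label{thm:inversion}
Let $D$ be a regular divisor of degree $k$, $0<k<g$, and let $u=\pm w(D)$.
Then
\[
\frac{\sigma_{\natural_k^{(i)}}(u)}{\sigma_{\natural_k}(u)}=
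\begin{cases}
(-1)^{k-i+1}\mu_{k,i-1}(D), & 1\le i\le k+1,\\
0, & k+1<i\le g.
\end{cases}
\]
\end{theorem}

As an illustration, take the $(5,7)$ curve, $k=4$ and $D$ regular. The $\xi_p$
are $1,x,y$, and the $\zeta_q$ have leading terms $xy,y^2,x^3$. The leading
terms of the products, and the last variables of the entries of
(\ref{eq:Delta}), are
\[
\begin{pmatrix}
xy & y^2 & x^3\\ x^2y & xy^2 & x^4\\ xy^2 & y^3 & x^3y
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
v_5 & v_6 & v_7\\ v_8 & v_9 & v_{10}\\ v_9 & v_{11} & v_{12}
\end{pmatrix}.
\]
Differentiating by $v_{12}$ and then by $v_9$ leaves the upper-left entry
$\LA\mu_4,v\RA$. The diagonal is $\natural_4=\{5,9,12\}$, as in Table 2.1.

\begin{remark}
For $r=2$ we have $\phi_j=x^j$ for $j\le g$, so Lemma \ref{lem:hooks} gives
$\ell_p=k+2p+1$. A divisor $D$ as in Theorem \ref{thm:Onishi} contains no fibre
of $x$. A non-zero polynomial in $x$ that vanishes on $D$ therefore has degree
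at least $k$, and $D$ is regular. Thus Proposition \ref{prop:point} contains
Theorem \ref{thm:Onishi}.
\end{remark}

\begin{remark}
The non-vanishing in Theorem \ref{thm:main} is that of functions on $U_k$, as
in \cite{MP2}. It cannot be strengthened to non-vanishing at every point.
For $g\ge2$, Theorem \ref{thm:inversion} shows that
$\sigma_{\natural_1^{(1)}}(w(P))=0$ when $x(P)=0$.

Even $\sigma_{\natural_k}$ can have zeros on $U_k$. On the $(5,7)$ curve let
$D=P_1+P_2$, with $P_1\ne P_2$ and $x(P_1)=x(P_2)$. Then $D$ is not regular, so
$\sigma_{\natural_2}(w(D))=0$. Nevertheless $w(D)\in U_2$. Indeed, $X$ is not
hyperelliptic, because $N(1)=5$ is neither $2$ nor $g+1$. So $\Theta^2_1$ is
empty, and $D\sim P+\infty$ holds for no $P$. Also $D+P\sim3\infty$ holds for
no $P$, because $h^0(3\infty)=1$. In general, part 2 of Proposition
\ref{prop:point} gives the exact zero set of $\sigma_{\natural_k}$ on $U_k$.
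\end{remark}

\end{document}
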